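# On the quantization coefficient of an arithmetically self-similar measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the error of best $n$-point quantization for a self-similar measure of arithmetic type. Optimal partitions are glued together and compared by the number of their nodes. For every singular measure of this type supported on an interval, this shows that the limit profile of the associated counting function is a singular function. Hence the quantization coefficient does not exist. It also fails to exist for every totally disconnected support. This settles the existence problem of Graf and Luschgy for both classes of supports.

## § 1. Introduction

**1.1.** Let $P$ be the self-similar probability measure on Euclidean space generated by contracting similarities $S_1,\dots,S_m$, $m\ge2$, with ratios $s_i$ and weights $p_i>0$. Let $F$ be its support, and assume the open set condition. For a fixed $r\ge1$ we study the quantization error
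$$V_n=\inf_{\#\alpha\le n}\int\operatorname{dist}(x,\alpha)^r\,dP(x).$$
Put $q_i=p_is_i^r$, define $\theta$ by $\sum q_i^\theta=1$, and put $D=r\theta/(1-\theta)$. By [GL2], the sequence $n^{r/D}V_n$ stays between two positive constants. Its limit, if there is one, is the *quantization coefficient*.

The system is *arithmetic* if the numbers $\ln q_i$ are commensurable. In the non-arithmetic case the coefficient exists. This was proved in [Po] under strong separation and in [GL3] under the open set condition. In the arithmetic case both behaviours occur: Lebesgue measure on an interval has a coefficient, while the Cantor measure has none [GL1].

The problem of deciding which self-similar measures have a coefficient goes back to Graf and Luschgy [GL, § 14]. The negative results known to us concern strongly separated measures whose optimal sets can be computed explicitly, as in [GL1] and [Kr]. We know of none for a connected support.

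We prove that, *if $F$ is an interval or is totally disconnected, the coefficient exists precisely when the system is non-arithmetic or $P$ is normalized Lebesgue measure on an interval.* This covers all strongly separated systems. It also covers all systems on the line that map the convex hull of $F$ to non-overlapping intervals. Other supports, such as the Sierpiński gasket, are not treated.

**1.2.** The approach comes from the work of Vladimirov and Sheipak [VS] on the Sturm–Liouville equation with a Cantor-type weight, later extended in [Ra]. There, rescaled eigenfunctions are glued together, identified by counting zeros, and compared under different boundary conditions. The periodic factor in the spectral asymptotics is then seen to be non-constant because the monotone function behind it is singular.

We carry this scheme over to a nonlinear problem, with nodes of optimal partitions in place of zeros. The criterion of [VS] requires approximation by $n$-step functions with error $o(1/n)$, which is supplied by the gaps of the support. When $F$ is an interval there are no gaps, and gluing gives only $O(1/n)$. The main work is to exclude this borderline behaviour. The missing gaps are found in phase space, where optimal partitions occupy a null set.

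Two tools are borrowed. The exchange argument of 3.1 is familiar in scalar quantization [Wu], [AST], and is a form of Aubry's crossing lemma [AL]. Statement 4.2.2 is modelled on the ordering of weak KAM solutions in [AZ], which also suggests using their derivative in the parameter as an angle variable. Singularity of the analogous staircase for twist maps is proved in [SX] under periodicity and uniform hyperbolicity. Neither assumption is available here.

**1.3.** In § 2 the problem is restated in terms of a counting function. § 3 treats gluing on an interval, and § 4 the dependence on boundary conditions. The main results are stated and proved in § 5, and § 6 gives examples. Numbers in square brackets refer to items and statements of this paper.

## § 2. The counting function

**2.1.** From now on the system is arithmetic: $q_i=\rho^{k_i}$, where $0<\rho<1$ and the positive integers $k_i$ have greatest common divisor $1$. Put $Q=\rho^{-\theta}$ and $\bar k=\sum k_iQ^{-k_i}$.

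For a word $w=i_1\dots i_l$, put $S_w=S_{i_1}\circ\dots\circ S_{i_l}$, and let $s_w,p_w,q_w$ be the corresponding products. The *level* $|w|$ is defined by $q_w=\rho^{|w|}$. Of two distinct words of the same level, neither is a prefix of the other.

We use the discrete renewal theorem [Fe, Ch. XIII]: if $y_n-\sum_iQ^{-k_i}y_{n-k_i}$ is absolutely summable over $n\ge0$, then $y_n$ converges. In particular, the number $Z_n$ of words of level $n$ satisfies $Q^{-n}Z_n\to1/\bar k$.

**2.2.** For a finite compactly supported measure $\mu$ and $t>0$, put
$$\Phi_\mu(t)=\min_\alpha\Big(\int\operatorname{dist}(x,\alpha)^r\,d\mu+t\,\#\alpha\Big).$$
This function is concave. Its right derivative $N_\mu(t)$ is the least cardinality of a minimizer, and is non-increasing. We write $N=N_P$ and $N_n(t)=N(\rho^nt)$.

**2.2.1.** *If the quantization coefficient exists, then $Q^{-n}N_n(t)\to At^{-\theta}$ for some $A>0$ and all $t>0$.*

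*Proof.* We have $\Phi_P(t)=\min_n(V_n+tn)\sim A't^{1-\theta}$ as $t\to0$, with $A'>0$. By concavity, this asymptotic relation can be differentiated. ∎

## § 3. Gluing of optimal chains

**3.1.** Let $\mu$ be a finite non-atomic measure whose support is a compact interval. Put
$$c(x,y)=\min_a\int_x^y|\xi-a|^r\,d\mu(\xi).$$
For $x<y$ the minimizing $a$ lies in $[x,y]$, and is called the *centre*.

A *chain* is a sequence of *nodes* $x_0\le\dots\le x_k$. The intervals $[x_{i-1},x_i]$ are its *steps*, and its *$t$-cost* is $\sum c(x_{i-1},x_i)+kt$. A chain is *$t$-optimal* if it minimizes the $t$-cost among chains with the same ends and has the fewest steps among the minimizers. Subchains of optimal chains are optimal. For an interval $H$, let $N(H;t)$ be the number of steps of a $t$-optimal chain joining its ends. On the whole support this number is $N_\mu(t)$.

For $x\le x'\le y\le y'$ we have
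$$c(x,y)+c(x',y')\le c(x,y')+c(x',y).\tag{1}$$
Indeed, let $a$ and $a'$ be the centres of $[x,y']$ and $[x',y]$. If $a\le a'$, use $a$ on $[x,y]$ and $a'$ on $[x',y']$. Otherwise use them in the opposite order.

Thus, whenever a step of one chain lies inside a step of another, the tails of the two chains can be exchanged there without increasing the total of the terms $c$.

**3.1.1.** *If $H'\subset H$ and $t\le t'$, then $N(H';t')\le N(H;t)$.*

*Proof.* Let $x_0,\dots,x_k$ and $y_0,\dots,y_{k'}$ be the corresponding optimal chains on $H$ and $H'$, and suppose that $k'>k$. Take the least $i\ge0$ with $y_{i+1}\le x_{i+1}$, and then the least $j\ge i$ with $y_{j+2}\le x_{j+1}$. Both are less than $k$, and $x_i\le y_i$, $x_j\le y_{j+1}$. Two successive exchanges produce the chains
$$x_0,\dots,x_i,\,y_{i+1},\dots,y_{j+1},\,x_{j+1},\dots,x_k\qquad\text{and}\qquad y_0,\dots,y_i,\,x_{i+1},\dots,x_j,\,y_{j+2},\dots,y_{k'},$$
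with $k+1$ and $k'-1$ steps. The $t$-cost of the first plus the $t'$-cost of the second is at most the original sum. So both are minimizers, contrary to the minimality of $k'$. ∎

**3.1.2.** *If a $t$-optimal chain spans an interval $H$, with or without its ends, then its number of nodes in $H$ differs from $N(H;t)$ by at most $1$.*

*Proof.* Apply 3.1.1 to the subchain formed by these nodes and to the smallest subchain spanning $H$. ∎

Consequently, for a partition of $H$ into $l$ intervals $H_i$,
$$\Big|N(H;t)-\sum N(H_i;t)\Big|\le l.\tag{2}$$
For $t<t'$ it follows that the decrease $N(H;t)-N(H;t')$ is monotone under inclusion of intervals, up to an error of $6$.

**3.2.** In the rest of this section and in § 4, let $F=[0,1]$. The intervals $S_i[0,1]$ then tile $[0,1]$, and $P$ is non-atomic with full support. Either $p_i=s_i$ for all $i$ and $P$ is Lebesgue measure, or $P$ is singular, by the law of large numbers.

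**3.2.1.** *For every $t>0$ the limit $\sigma(t)=\lim Q^{-n}N_n(t)$ exists. There is $C>0$ such that, for all integers $n$ and all $t<t'$,*
$$C^{-1}Q^n\big(\sigma(t)-\sigma(t')\big)-C\le N_n(t)-N_n(t')\le CQ^n\big(\sigma(t)-\sigma(t')\big)+C.$$

*Proof.* By (2) and scaling, $R_n=N_n-\sum_iN_{n-k_i}$ satisfies $|R_n|\le m$. The renewal theorem gives the limit. Put
$$\zeta_j=\bar k^{-1}\sum_{k_i>j}Q^{-k_i},\qquad Y_n=\sum_{0\le j<\max k_i}\zeta_j\,Q^{j-n}N_{n-j}.$$
The $\zeta_j$ are positive with sum $1$, and $Y_n-Y_{n-1}=Q^{-n}R_n/\bar k$. Hence $|\sigma-Y_n|=O(Q^{-n})$ uniformly in $t$.

Write $\Delta_n=N_n(t)-N_n(t')\ge0$. Keeping only the term $j=0$ gives the upper bound. Also, for some $j<\max k_i$,
$$Q^{j-n}\Delta_{n-j}\ge\sigma(t)-\sigma(t')-O(Q^{-n}).$$
We have $\Delta_n\ge\Delta_{n-k_i}-2m$ for each $i$, and every integer from some $n_0$ on is a sum of numbers $k_i$. Therefore $\Delta_{n+n_0}\ge\Delta_{n-j}-O(1)$, which gives the lower bound. ∎

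The function $\sigma$ is non-increasing and satisfies $\sigma(\rho t)=Q\sigma(t)$.

## § 4. Dependence on the boundary condition

**4.1.** Assume that $P$ is singular. For a word $w$, define a measure $P_w$ on $I_w=S_w^{-1}[0,1]\supset[0,1]$ by $P_w(E)=P(S_wE)/p_w$. If $w$ ends with $v$, then $P_w$ extends $P_v$. In particular, every $P_w$ extends $P$. The $t$-cost for $P_w$ is $q_w^{-1}$ times the $q_wt$-cost for $P$.

Fix $t_+<0.1$ so small that each interval $[i/20,(i+1)/20]\subset[0,1]$ has $N(\,\cdot\,;t_+)\ge2$. Put
$$t_-=\rho t_+,\qquad T=[t_-,t_+],\qquad d_0=t_-/(2r).$$
By 3.1.1, for $t\in T$ no step of a $t$-optimal chain contains a subinterval of $[0,1]$ of length $0.1$.

**4.1.1.** *There is a compact set $\mathcal K\subset[0,1]^2$, null for the product of $P$ and Lebesgue measure, with the following property. Let $t\in T$, and let $x\in[0.1,0.9]$ be an interior node of a $t$-optimal chain for some $P_w$. Then the centres $a<b$ of the two adjacent steps satisfy $x-a=b-x\ge d_0$ and $(x,a)\in\mathcal K$.*

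*Proof.* Let $x^-<x<x^+$ be the neighbouring nodes. They lie in $[0,1]$. Merging the two steps and using the centre $a$ raises the integral by at most $r(b-a)$ and saves $t$. Hence $b-a\ge2d_0$. Also $x=(a+b)/2$, since otherwise moving $x$ to the midpoint would lower the cost.

Put $\Pi(a)=\int|\xi-a|^r\,dP$, and let $0<\varepsilon\le d_0$. Replace $a$ by $a-4\varepsilon$. The integral over $[x^-,x]$ has its minimum at $a$, and its integrand is convex in $a$. So it grows by at most $\Pi(a+4\varepsilon)+\Pi(a-4\varepsilon)-2\Pi(a)$. Now move the node to $x-\varepsilon$. This saves at least $2\varepsilon d_0^{r-1}$ per unit mass of $[x-\varepsilon,x]$. By optimality,
$$2d_0^{r-1}\varepsilon\,P([x-\varepsilon,x])\le\Pi(a+4\varepsilon)+\Pi(a-4\varepsilon)-2\Pi(a).$$

Let $\mathcal K$ consist of the pairs with $x-a\ge d_0$ that satisfy this for all $\varepsilon\in(0,d_0]$. It is compact. Since $\Pi$ is convex, the right side is $O(\varepsilon^2)$ for almost every $a$. On the section of $\mathcal K$ at such an $a$, we have $P([x-\varepsilon,x])\le C(a)\varepsilon$. The restriction of $P$ to this section is therefore absolutely continuous, and hence zero. ∎

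**4.2.** Let $U_w(x,t)$ be the least $t$-cost for $P_w$ of a chain from $\min I_w$ to $x$. It is concave in $t$, with right derivative $N([\min I_w,x];t)$. For $x\in J=[0.2,0.8]$ and $t\in T$, let $a_w(x,t)$ be the centre of the last step of such an optimal chain.

**4.2.1.** *The function $a_w(\cdot,t)$ is non-decreasing, and for $x<y$ in $J$*
$$U_w(y,t)-U_w(x,t)=\int_x^y(\xi-a_w(\xi,t))^r\,dP.$$

*Proof.* By 4.1.1, the last step has length at least $d_0$. For $0<y-x\le d_0$, shortening one last step and extending the other gives
$$\int_x^y|\xi-a_w(y,t)|^r\,dP\le U_w(y,t)-U_w(x,t)\le\int_x^y(\xi-a_w(x,t))^r\,dP.$$
This forces $a_w(y,t)\ge a_w(x,t)$. The formula follows by summing over fine partitions. ∎

On the compact set $\{(x,a):x\in J,\ 0\le a\le x\}$, introduce the measure
$$d\lambda=r(x-a)^{r-1}\,dP(x)\,da.$$
Then $\lambda(\mathcal K)=0$. Let $\psi_w(t)$ be the restriction of $\lambda$ to the region $a>a_w(x,t)$. Its projection to $J$ has distribution function $U_w(x,t)-U_w(0.2,t)$. Two such measures are ordered if and only if their projections are.

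Fix five words $e_{-2},\dots,e_2$ of the same level whose maps have the same orientation. Number them in the order of their intervals $S_{e_i}[0,1]$.

**4.2.2.** *The measure $\psi_w(t)$ is non-decreasing in $t\in T$. Moreover, there is $C_1>0$ with the following property. If $v$ begins with $e_0$, the words $w,w'$ end with $v$, and $t,t'\in T$ satisfy $\sigma(t)-\sigma(t')\ge C_1Q^{-|v|}$, then $\psi_w(t)\le\psi_{w'}(t')$.*

*Proof.* Let $x<y$ in $J$. By 3.1.1, $U_w(y,t)-U_w(x,t)$ has non-negative right derivative in $t$. This proves the first assertion.

The interval $I_v$ contains two intervals $H'<H$ to the left of $[0,1]$, coming from the words $e_i$. On each of them $N(\,\cdot\,;t)=N_{|v|-|e_0|}(t)$. Let $\alpha$ be an optimal chain for $U_w(x,t)$, and $\beta$ one for $U_{w'}(y,t')$. The chain $\beta$ has a node $z'$ in $H'$. Let $l$ be the number of its nodes in $[z',y)$.

Split $[z',y)$ at the ends of $H$ and at $x$. By 3.1.1 and 3.1.2, the number of nodes of $\alpha$ in $[z',x)$ is at least
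$$l+N(H;t)-N(H;t')-N(t_-)-7.$$
By 3.2.1, this is at least $l$ if $C_1$ is large.

Number the nodes backwards, so that $x_0=x$ and $y_0=y$. Then $y_{-l}=z'\le x_{-l}$. For the least $i\ge1$ with $y_{-i}\le x_{-i}$, we have
$$[x_{-i},x_{-i+1}]\subset[y_{-i},y_{-i+1}]\subset I_v.$$
The measures $P_w$ and $P_{w'}$ agree on $I_v$, and exchanging tails here preserves both numbers of steps. Hence
$$U_w(y,t)+U_{w'}(x,t')\le U_w(x,t)+U_{w'}(y,t').\qquad∎$$

**4.3.** We now select places at which the dependence on $t$ is asymptotically linear, with a common derivative.

**4.3.1.** *Suppose that $\sigma'\ne0$ on a set of positive measure. Then there are an interior point $t_0$ of $T$ with $-\infty<\sigma'(t_0)<0$, a finite positive measure $\mathfrak m$ with $\mathfrak m(\mathcal K)=0$, and a non-decreasing function $a_*$ on $J$, with the following property.*

*For every finite set $\mathcal A$ of words there are words $u_n,v_n$ such that $v_n$ begins with $e_0$ and $L_n=Q^{|v_n|}\to\infty$. For all $g\in\mathcal A$ and $\nu\in\mathbb R$, writing $w=u_ngv_n$ and $t_\nu=t_0+\nu/L_n$, we have*
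$$L_n\big(\psi_w(t_\nu)-\psi_w(t_0)\big)\to\nu\,\mathfrak m\quad\text{weakly},\tag{3}$$
*and $a_w(\cdot,t_\nu)\to a_*$ at the interior continuity points of $a_*$.*

*Proof.* Let $\Omega$ be the space of left-infinite sequences of independent letters, the letter $i$ having probability $Q^{-k_i}$. Let $\omega_l$ denote the last $l$ letters of $\omega$. Let $\Psi_\omega(t)$ be the restriction of $\lambda$ to the region $a>\limsup_l a_{\omega_l}(x,t)$. This is the lower limit of the measures $\psi_{\omega_l}(t)$. It is measurable in $(\omega,t)$ and non-decreasing in $t$.

Apply Lebesgue's theorem on monotone functions to a countable dense family of non-negative continuous test functions. For each $\omega$, it gives a weak derivative $\mathfrak m_{\omega,t}$ of $\Psi_\omega(t)$ at almost every $t$, with $\int_T\mathfrak m_{\omega,t}\,dt\le\lambda$. Thus $\mathfrak m_{\omega,t}(\mathcal K)=0$ for almost every $t$.

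By the scaling of $\sigma$, the set where $\sigma'<0$ meets $T$ in positive measure. By Fubini's theorem, we can choose $t_0$ in this set so that, for almost every $\omega$, the derivative $\mathfrak m_{\omega,t_0}$ exists and vanishes on $\mathcal K$.

The theorems of Egorov and Lusin give a compact set $\Omega_0$ of such $\omega$, of positive probability, with two properties. On $\Omega_0$ the difference quotients at $t_0$ converge uniformly for each test function, and $\mathfrak m_{\omega,t_0}$ is weakly continuous in $\omega$. (By monotonicity, rational increments suffice for measurability.)

Choose a density point $\omega^*\in\Omega_0$ having infinitely many suffixes $v_n$ that begin with $e_0$. Put $\mathfrak m=\mathfrak m_{\omega^*,t_0}$ and $a_*=\limsup_l a_{\omega^*_l}(\cdot,t_0)$.

For each $g\in\mathcal A$, the probability that $\omega gv_n\notin\Omega_0$ tends to zero. So for large $n$ there is $\omega^{(n)}$ with $\omega^{(n)}gv_n\in\Omega_0$ for all $g\in\mathcal A$, and with infinitely many suffixes beginning with $e_0$. Let $u_n$ be such a suffix with $|u_n|\ge n$.

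Fix $\varepsilon>0$ and put $\omega=\omega^{(n)}gv_n$. For large $n$, statement 4.2.2 applied to the common suffix $w$ gives
$$\Psi_\omega(t_{\nu-\varepsilon})\le\psi_w(t_\nu)\le\Psi_\omega(t_{\nu+\varepsilon}).$$
Since $\omega\to\omega^*$ within $\Omega_0$, we have $L_n(\Psi_\omega(t_{\nu\pm\varepsilon})-\Psi_\omega(t_0))\to(\nu\pm\varepsilon)\mathfrak m$. Letting $\varepsilon\to0$, both for $\nu$ and for $0$, gives (3).

Finally, put $C_2=2C_1/|\sigma'(t_0)|$. For large $n$, statement 4.2.2 applied to the suffix $v_n$ places $\psi_w(t_\nu)$ between $\Psi_{\omega^*}(t_{\nu-C_2})$ and $\Psi_{\omega^*}(t_{\nu+C_2})$. Hence $\psi_w(t_\nu)\to\Psi_{\omega^*}(t_0)$ in variation. The functions $a_w(\cdot,t_\nu)$ are monotone and $P$ has full support, so the last assertion follows. ∎

## § 5. Non-existence of the coefficient

**5.1.** The main results are the following three statements. In the first two, the system is arithmetic.

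**5.1.1.** *If $F$ is totally disconnected, there is $t_1>0$ such that $N_n(t_1-0)-N_n(t_1)\ge Z_n$ for all $n\ge0$.*

**5.1.2.** *If $F=[0,1]$ and $P$ is not Lebesgue measure, then the limit profile $\sigma$ is singular: $\sigma'=0$ almost everywhere.*

**5.1.3.** *Let $r\ge1$, assume the open set condition, and let $F$ be an interval or totally disconnected. The quantization coefficient exists if and only if the system is non-arithmetic or $P$ is normalized Lebesgue measure on an interval.*

Each of 5.1.1 and 5.1.2 is incompatible with the conclusion of 2.2.1. This gives necessity in 5.1.3. Sufficiency is the result of [GL3] quoted in 1.1, together with the equality $V_n=(2n)^{-r}/(r+1)$ for Lebesgue measure on $[0,1]$.

**5.2.** We first prove 5.1.1. Under strong separation it follows quickly from the standard recursion for $V_n$ in [GL, § 14]. In general, we have to isolate a piece of $F$ from light neighbours.

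Let $E$ be the affine hull of $F$. By [Sc], the open set $O$ in the open set condition can be chosen to meet $F$.

*Some point $z_0\in F$ lies in the relative interior of the convex hull of $F$.* Indeed, the width of $F$ is bounded below over all directions in $E$. So there is $\varepsilon>0$ with the following property. For any unit direction, a small set $S_wF$ containing a lowest point of $F$ contains no highest point of $F$ for any $\varepsilon$-close direction. Apply this inside the current copy of $F$, successively for each direction of a finite $\varepsilon$-net. Any point of the final copy serves as $z_0$.

Consequently there are $R_0,\delta_0>0$ such that $\operatorname{dist}(x,F)\le|x-z_0|-\delta_0$ whenever $x\in E$ and $|x-z_0|\ge R_0$. Choose $u$ so that $S_u$ maps the ball $B(z_0,R_0)$ into $O$. Let $A\subset O$ be a sufficiently small open-and-closed neighbourhood of $S_uz_0$ in $F$. Then, for some $\delta>0$,
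$$\operatorname{dist}(x,A)\ge\operatorname{dist}(x,F)+3\delta\qquad\text{for }x\in(E\setminus O)\cup(F\setminus A).\tag{4}$$

The sets $S_wA$ with $|w|=n$ are disjoint. Also $F\cap S_wO\subset S_wF$, and $P$ restricted to $S_wA$ is the image of $p_wP|_A$.

Let $\alpha$ be a minimizer for $\Phi_P(\rho^nt)$. There is $t_*>0$, independent of $n$, such that for $t<t_*$ every point of $S_wF$ is within $\delta s_w$ of $\alpha$. Otherwise, adding that point to $\alpha$ would lower the integral by at least
$$q_w(3^r-1)(\delta/4)^r\inf_{y\in F}P\big(B(y,\delta/4)\big)=:\rho^nt_*.$$

Suppose that one point of $\alpha$ is nearest both to a point of $S_wA$ and to a point $x\in F\setminus S_wA$. Then $\operatorname{dist}(x,S_wA)\le\operatorname{dist}(x,S_wF)+2\delta s_w$, which contradicts (4) at $S_w^{-1}x$.

Hence the minimization splits exactly between the sets $S_wA$ and the remaining part $\mu_n$ of $P$. Differentiating in $t$ gives
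$$N_n(t)=Z_n\,N_{P|_A}(t)+N_{\mu_n}(\rho^nt),\qquad t<t_*.$$
Both terms are non-increasing. Since $P|_A$ has infinite support, the integer-valued function $N_{P|_A}$ is unbounded near zero. Any of its jumps below $t_*$ serves as $t_1$. ∎

**5.3.** We turn to 5.1.2. Suppose that it fails, and take $t_0,\mathfrak m,a_*$ from 4.3.1. Put
$$\Theta(x)=\mathfrak m([0.2,x]\times\mathbb R),\qquad U_*(x)=\int_{0.2}^x(\xi-a_*(\xi))^r\,dP.$$
Let $K$ consist of the points $x\in[0.3,0.7]$ for which there is $a$ with $(x,a)\in\mathcal K$ and
$$U_*(y)-U_*(x)\ge\int_x^y(2x-a-\xi)^r\,dP\qquad\text{for }|y-x|\le d_0.\tag{5}$$
The set $K$ is compact.

Consider an interior node $x\in[0.3,0.7]$ of an optimal chain starting at $\min I_w$. It satisfies (5) with $U_w(\cdot,t)$ in place of $U_*$. This follows by moving the node to $y$ and keeping the centre $2x-a$ of the next step. Therefore, for the words and parameters of 4.3.1, *all limit points of such nodes belong to $K$.* In particular, $K'=K\cap[0.4,0.6]$ is non-empty.

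Letting $y\to x\pm0$ in (5) gives $a_*(x+0)\le a\le a_*(x-0)$. So $a_*$ is continuous at $x$, with value $a$. By (3) with $\nu=1$, over the interior of $J$ the measure $\mathfrak m$ is carried by the graph of $a_*$ with its jumps filled in. Over $K$, this graph lies in $\mathcal K$.

Thus $d\Theta(K)=0$. Hence $\Theta$ is continuous at the points of $K$, and $\Theta(K)$ is a compact Lebesgue-null set.

Let $\Gamma\subset\mathbb R/\mathbb Z$ be the image of $\Theta(K')$. The numbers $s$ with $\Gamma+s\subset\Gamma$ form a proper closed subsemigroup of the circle. This is therefore a finite group $\varkappa^{-1}\mathbb Z/\mathbb Z$. The integer $\varkappa$ is now fixed.

**5.4.** Let $R$ be a large integer. Take $R$ distinct words $f$ of the same level and orientation, and apply 4.3.1 to the set $\mathcal A$ of the $2R$ words $fe_{-1}$, $fe_1$. We suppress the index $n$ on $L_n,u_n,v_n$.

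For $g,g'\in\mathcal A$, the map $S_{ugv}^{-1}S_{ug'v}$ carries $I_{ug'v}$ onto $I_{ugv}$. It is increasing, and it preserves costs because $q_g=q_{g'}$. We may therefore regard the $2R$ copies of $[0,1]$ as non-overlapping subintervals of one interval, which we call *sites*. Number them from left to right.

The corresponding functions $U_1,\dots,U_{2R}$ are restrictions of a single least-cost function. For odd $j$, the stretch from site $j$ to site $j+1$ is an exact copy of the stretch from site $1$ to site $2$.

Let $\psi_j$ be the measures $\psi_w$ of the sites. By 4.2.2, for large $n$,
$$\psi_1(t_{-C_2})\le\psi_j(t_0)\le\psi_1(t_{C_2}).$$
Passing to a subsequence, we may assume that $L(\psi_j(t_0)-\psi_1(t_0))$ converges weakly to a signed measure between $-C_2\mathfrak m$ and $C_2\mathfrak m$. The distribution function $D_j$ of its projection to $J$ satisfies
$$|D_j(x)-D_j(y)|\le C_2|\Theta(x)-\Theta(y)|.\tag{6}$$

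Put $W(x)=L(U_1(x,t_0)-U_1(0.2,t_0))$ and $h_j(\nu)=LU_j(0.2,t_\nu)$. Both depend on $n$. By (3), whenever $x_n\to x\in K$,
$$LU_j(x_n,t_\nu)=W(x_n)+h_j(\nu)+D_j(x)+\nu\,\Theta(x)+o(1).\tag{7}$$

For $i<j$, let $H_{ij}$ be the interval between the points $0.2$ of sites $i$ and $j$. By (2), the right derivative of $h_j-h_i$ differs from $N(H_{ij};t_\nu)$ by at most $2$.

All sites lie in a copy of $I_{gv}$, while $H_{12}$ contains a copy of $I_v$, coming from $e_0$. By 3.2.1, for fixed $\nu<\nu'$ and large $n$,
$$\begin{aligned}N(H_{ij};t_\nu)-N(H_{ij};t_{\nu'})&\le C_3Q^{|g|}(\nu'-\nu)+C_3,\\ N(H_{12};t_\nu)-N(H_{12};t_{\nu'})&\ge C_3^{-1}(\nu'-\nu)-C_3,\end{aligned}\tag{8}$$
where $C_3$ does not depend on $R$.

Subtract from each $h_j$ the affine function $h_j(0)+h_j'(0+)\nu$, whose slope is an integer. By (8), along a further subsequence the differences of the resulting functions converge locally uniformly to functions $B_{ij}$. These satisfy $B_{ij}+B_{jk}=B_{ik}$.

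Again by (8), *$B_{12}$ is not affine, and no jump of $B'_{1,2R}$ exceeds $C_3+4$ in absolute value.*

**5.5.** *Each $B_{ij}$ is concave, with derivative in $\varkappa^{-1}\mathbb Z$ wherever it exists.*

To see this, fix $\nu$ and $y\in K'$. A $t_\nu$-optimal chain ending at $y$ in site $j$ has a node $x_n\in[0.4,0.6]$ in site $i$. Let $l_n$ be the number of steps between them. Using these same steps at another parameter gives
$$U_j(y,t_{\nu'})-U_i(x_n,t_{\nu'})\le U_j(y,t_\nu)-U_i(x_n,t_\nu)+l_n(t_{\nu'}-t_\nu).$$

By 3.1.2 and (8), the integers $l_n-(h_j-h_i)'(0+)$ are bounded. Take any subsequence along which they equal a constant $l$ and $x_n\to x\in K'$. Then (7) gives
$$B_{ij}(\nu')-B_{ij}(\nu)\le\big(l+\Theta(x)-\Theta(y)\big)(\nu'-\nu)\qquad\text{for all }\nu'.\tag{9}$$
So $B_{ij}$ is concave, and at its points of differentiability
$$\Theta(x)\equiv\Theta(y)+B'_{ij}(\nu)\pmod1.\tag{10}$$
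Since $y$ was arbitrary, $\Gamma+B_{ij}'(\nu)\subset\Gamma$, which proves the claim.

**5.6.** *On $K'$, each difference $D_j-D_i$ depends only on $\Theta$ modulo $1$.*

Write $G=D_j-D_i$, and let $y\in K'$. Let $x,x'\in K$ be limit points of the nodes immediately preceding $y$ in $t_0$-optimal chains ending at $y$ in sites $j$ and $i$, respectively.

The argument for (9), applied to one step within a single site, gives $0\le(1+\Theta(x)-\Theta(y))\nu'$ for all $\nu'$. The same holds for $x'$. Hence
$$\Theta(x)=\Theta(x')=\Theta(y)-1,$$
and $G(x)=G(x')$ by (6).

Each of the two last steps is admissible in the other site, at the same cost. By (7), this gives $G(x)\le G(y)\le G(x')$. Thus $G(y)=G(x)$.

Now let $y,y'\in K'$ with $\Theta(y)-\Theta(y')$ a positive integer. If this integer is $1$, then $G(y)=G(x)=G(y')$ by (6). If it is larger, then $y'<x<y$, so $x\in K'$, and we conclude by induction.

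**5.7.** *For odd $j$, the function $B_{j,j+1}-B_{12}$ is affine.*

By 5.6, the differences $D_j-D_1$ and $D_{j+1}-D_2$ define functions $G_1$ and $G_2$ on $\Gamma$. Put $E_n=h_{j+1}-h_j-h_2+h_1$. Let $\nu$ be a point of differentiability of both $B_{12}$ and $B_{j,j+1}$. Take $y\in K'$, and let $\gamma$ be $\Theta(y)$ modulo $1$.

Consider a $t_\nu$-optimal chain ending at $y$ in site $2$. Its part starting from a node $x_n\in[0.4,0.6]$ of site $1$ can be copied between sites $j$ and $j+1$. Therefore
$$(U_{j+1}-U_2)(y,t_\nu)\le(U_j-U_1)(x_n,t_\nu).$$
By (7) and (10), this is the right-hand inequality in
$$G_1\big(\gamma+B'_{j,j+1}(\nu)\big)-G_2(\gamma)-o(1)\le E_n(\nu)\le G_1\big(\gamma+B'_{12}(\nu)\big)-G_2(\gamma)+o(1).$$
Copying in the opposite direction gives the left-hand one.

Average over the $\varkappa$ points $\gamma$ of one fixed coset of $\varkappa^{-1}\mathbb Z/\mathbb Z$ in $\Gamma$. By 5.5, both shifts merely permute these points. The two bounds then coincide and do not depend on $\nu$.

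So $E_n(\nu)$ tends to one and the same constant for all $\nu$ outside a countable set. Since $E_n$ minus a suitable affine function tends to $B_{j,j+1}-B_{12}$, the claim follows.

**5.8.** By 5.4 and 5.5, the derivative $B'_{12}$ has a downward jump of size at least $1/\varkappa$ at some point. By 5.7, all $R$ functions $B'_{j,j+1}$ with odd $j$ have this jump at the same point. The functions $B_{j,j+1}$ with even $j$ are concave, so they cannot cancel it.

Hence $B'_{1,2R}$ has a jump of size at least $R/\varkappa$. For $R>\varkappa(C_3+4)$ this contradicts 5.4. Statement 5.1.2 is proved. ∎

## § 6. Examples

**6.1.** The table lists three arithmetic systems for $r=2$. None is strongly separated, and by 5.1.3 none has a quantization coefficient.

| Maps | Weights | $q_i$ | Support |
|---|---|---|---|
| $x/3,\ (2x+1)/3$ | $4/5,\ 1/5$ | $4/45,\ 4/45$ | $[0,1]$ |
| $x/2,\ (x+1)/2$ | $2\sqrt2-2,\ 3-2\sqrt2$ | $\rho,\ \rho^2$, where $\rho=(\sqrt2-1)/2$ | $[0,1]$ |
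| $x/4,\ (x+1)/4,\ (x+3)/4$ | $1/3,\ 1/3,\ 1/3$ | all equal to $1/48$ | Cantor set |

**6.2.** For the binomial measure on $[0,1]$ with weights $p$ and $1-p$, the coefficient of order $r\ge1$ fails to exist exactly when $p\ne1/2$ and
$$\frac{\ln(2^{-r}p)}{\ln(2^{-r}(1-p))}\in\mathbb Q.$$
These values of $p$ form a countable dense subset of $(0,1)$. In particular, they accumulate at Lebesgue measure.
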